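\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{swan}{Stickelberger--Swan Theorem}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{{\oplus}\mathrm{P}}
\DeclareMathOperator{\disc}{disc}

\title{\Large\bfseries Swan's Theorem Beyond Three Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1962 Swan showed that a few congruence and divisibility conditions on the
exponents decide whether a trinomial in $\F_2[x]$ has an even number of
irreducible factors. For pentanomials, criteria of this kind have been found
only for special families. We prove that no general one exists. More precisely,
we give a residue formula for the parity of the number of factors of any
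square-free polynomial in $\F_2[x]$, and deduce two facts for each fixed number
of terms $w\ge4$. First, the parity cannot be expressed in terms of the exponents
by any finite combination of ring operations, integer quotients, greatest common
divisors and inequalities. Second, with the exponents written in binary,
computing it is $\PP$-hard. The problem is $\PP$-complete already for the
pentanomials $x^n+x^{m_1}+x^{m_2}+x^{m_3}+1$ with $n,m_1,m_2,m_3$ odd.
\end{abstract}

\section{Introduction}

The field $\F_{2^n}$ is usually represented as $\F_2[x]/(f)$, and reduction
modulo $f$ is cheapest when $f$ is sparse. One therefore searches for an
irreducible trinomial of degree $n$, and turns to pentanomials if there is none.
In such a search it helps to be able to reject a candidate by looking at its
exponents. Write $\nu(f)$ for the number of irreducible factors of $f$. If
$\nu(f)$ is even, then $f$ can be rejected.

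Swan \cite{Swan} determined $\nu(f)\bmod 2$ for trinomials. For example, if $n$
is odd and $m$ is even, then $\nu(x^n+x^m+1)$ is even exactly when either
$m\nmid 2n$ and $n\equiv\pm3\pmod 8$, or $m\mid 2n$ and $n\equiv\pm1\pmod 8$.
A series of papers \cite{Bluher,KK,KPS,Kap} has established similar criteria for
particular families of pentanomials, but the general pentanomial has remained
open. In this article we give a formula for the parity which covers all
square-free pentanomials, and we use it to show that a criterion like Swan's is
impossible. The formula is as follows.

\begin{theorem}\label{formula}
Let $g\in\F_2[x]$ be square-free of odd degree $n\ge3$. Write $g=A^2+xB^2$ with
$A,B\in\F_2[x]$, and let $\kappa\in\F_2$ be the sum of the residues of
$\omega\,dx$ at the roots of $B$, where
\begin{equation}\label{omega}
\omega=\frac{x(A')^3}{AB^2}+\frac{xA'B'}{AB}+\frac{x^3(B')^3}{A^2B}.
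\end{equation}
Then $\nu(g)\equiv 1+(n^2-1)/8+\kappa\pmod 2$.
\end{theorem}

If $f$ has even degree and $f(0)=1$, we apply the theorem to $g=xf$. By the
residue theorem, $\kappa$ is also the sum of the residues at the roots of $A$ and
at $\infty$. For a pentanomial, one of $A,B$ has the form $x^j$ or $x^j(1+x^d)$,
so only $0$, $\infty$ and the $d$th roots of unity need to be examined. For
instance, if $f=x^8+x^4+x^3+x+1$ then $A=x^2+x$, $B=x^4+x^2+1$ and
$\omega=1/((x+1)B^2)$. The residue at $x=1$ gives $\kappa=1$, so $\nu(xf)$ is even
and $\nu(f)$ is odd.

We write $[x^n]\phi$ for the coefficient of $x^n$ in a power series $\phi$.

\begin{corollary}\label{monomial}
Let $n\ge3$ be odd and let $g=x^n+A^2\in\F_2[x]$, where $A(0)=1$ and
$2\deg(A)<n$. Then $g$ is square-free, and
$$\nu(g)\equiv 1+\frac{n^2-1}{8}+[x^n]\,\frac{(xA')^3}{A}\pmod 2 .$$
\end{corollary}

\begin{proof}
Since $g'=x^{n-1}$ and $g(0)=1$, there are no repeated roots. Here
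$B^2=x^{n-1}$. The last two terms of (\ref{omega}) are regular at $0$, and the
first is $x^{-n-1}(xA')^3/A$.
\end{proof}

To state the main result we must say what a criterion like Swan's is. An
\emph{elementary expression} is obtained from variables and integer constants by
finitely many applications of addition, subtraction, multiplication, $\gcd$, and
the integer quotient $\lfloor a/b\rfloor$ (taken to be $0$ if $b=0$). An
\emph{elementary criterion} is a finite Boolean combination of conditions $E>0$,
with $E$ an elementary expression. This allows equations, inequalities,
congruences and divisibility conditions, so Swan's criterion is elementary.

We also recall that $\PP$ is the class of problems which ask whether a
nondeterministic polynomial-time machine has an odd number of accepting paths
\cite{PZ}. Completeness is meant with respect to deterministic polynomial-time
many-one reductions.

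Let $\mathcal P_w$ be the set of polynomials
$$x^{e_1}+x^{e_2}+\cdots+x^{e_{w-1}}+1\in\F_2[x],\qquad
e_1>\cdots>e_{w-1}>0,\quad\text{all $e_i$ odd}.$$
Their reciprocals are the polynomials of Corollary~\ref{monomial} with $w$ terms,
so they are square-free. The irreducible members of $\mathcal P_5$ are the
pentanomials of odd degree whose polynomial basis has a single element of trace
one \cite{AM}.

\begin{theorem}\label{main}
Fix $w\ge4$.
\begin{enumerate}
\item[(a)] There is no elementary criterion in $e_1,\ldots,e_{w-1}$ which holds,
for $f\in\mathcal P_w$, exactly when $\nu(f)$ is even.
\item[(b)] Given the exponents of $f\in\mathcal P_w$ in binary, it is
$\PP$-complete to decide whether $\nu(f)$ is even.
\end{enumerate}
\end{theorem}

By Swan's theorem, the bound $w\ge4$ cannot be lowered. Part (a) needs no
hypothesis from complexity theory. Part (b) extends the conclusion to criteria of
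any form which can be evaluated quickly:

\begin{corollary}
Suppose that a randomized algorithm computes, in time polynomial in $\log n$,
either $\nu(f)\bmod 2$ for square-free pentanomials $f\in\F_2[x]$ of degree $n$,
or $\disc(F)\bmod 8$ for pentanomials $F\in\Z[x]$ of degree $n$ with coefficients
$0$ and $1$. Then $\mathrm{BPP}$ contains $\mathrm{NP}$, and indeed the whole
polynomial hierarchy.
\end{corollary}

\begin{proof}
The second quantity determines the first, by the Stickelberger--Swan Theorem
stated in Section~\ref{background}. So $\PP\subset\mathrm{BPP}$ by
Theorem~\ref{main}. Toda \cite{Toda} proved that the polynomial hierarchy is
contained in $\mathrm{BPP}^{\PP}$.
\end{proof}

These are worst-case statements about parity in characteristic~2. They do not
settle the complexity of testing a pentanomial for irreducibility.

The closest earlier work is that of Fredricksen, Hales and Sweet \cite{FHS}, who
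studied the parity for $x^nf+g$ as a periodic function of $n$, and of Hales and
Newhart \cite{HN}, who determined it for tetranomials. Theorem~\ref{main} shows
that no description of the tetranomial case can be as simple as Swan's
throughout. The families of pentanomials treated by Koepf and Kim \cite{KK}, Kim,
Pak and Sin \cite{KPS}, and Kapetanakis \cite{Kap} have two free exponents.
Bluher \cite{Bluher} showed that the parity depends only on $n\bmod 8$ for those
$f\in\mathcal P_w$ of degree $n$ in which every $e_i$ is less than $n/3$ or
congruent to $n$ modulo~4. This is the case of Corollary~\ref{monomial} in which
$x^{n+1}$ divides $(xA')^3$. The idea of evaluating a 2-adic discriminant by means
of residues occurs in work of Conrad, Conrad and Gross \cite{CCG}. Hardness
results for repeated factors, roots and divisibility of sparse polynomials over
finite fields are proved in \cite{KS,BCR,Cao}. In those reductions the number of
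terms grows with the input, whereas here the field, the coefficients and the
number of terms are all fixed.

\section{Residues and discriminants}\label{background}

Here we collect the facts used in the proofs. For residues of differentials in
arbitrary characteristic, and for the theorem that their sum over the projective
line is zero, see \cite[Chapter II]{Serre}.

Let $\Z_2$ denote the 2-adic integers. Let $A,B\in\Z_2[x]$ be coprime modulo~2,
with $B$ monic of degree $m\ge1$, and put
$$R_0=\Z_2[x,1/A],\qquad R=R_0[1/B].$$
For a rational function $\phi$, let $\rho(\phi)$ be the sum of the residues of
$\phi\,dx$ at the roots of $B$. Suppose $\phi=P/(A^iB^j)$ with $P\in\Z_2[x]$ and
$j\ge1$. Since $A$ is a unit in $\Z_2[x]/(B^j)$, there is a unique $Q\in\Z_2[x]$
of degree less than $jm$ with $P\equiv A^iQ\pmod{B^j}$. Then
$\rho(\phi)=\rho(Q/B^j)$, and by the residue theorem this is the coefficient of
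$x^{jm-1}$ in $Q$. The same description is valid over $\F_2$. We shall use three
properties.
\begin{enumerate}
\item[(R1)] The map $\rho\colon R\to\Z_2$ is $\Z_2$-linear and commutes with
reduction modulo~2.
\item[(R2)] $\rho(\phi)=0$ for $\phi\in R_0$, and $\rho(\phi')=0$ for $\phi\in R$.
\item[(R3)] $\rho(P/B^j)=0$ if $P$ is a polynomial of degree at most $jm-2$.
\end{enumerate}

If $G$ is monic with roots $\alpha_1,\ldots,\alpha_n$, its discriminant is
$$\disc(G)=(-1)^{n(n-1)/2}\prod_i G'(\alpha_i).$$
The link with factorization is \cite[Corollary 3]{Swan}:

\begin{swan}
Let $G\in\Z[x]$ be monic, and suppose that its reduction $g\in\F_2[x]$ is
square-free. Then $\nu(g)\equiv\deg(g)\pmod 2$ if and only if
$\disc(G)\equiv1\pmod 8$.
\end{swan}

Finally, for integers $i,j\ge0$ let $i\wedge j$ denote the bitwise product of
their binary expansions. Kummer's theorem says that $\binom{i+j}{i}$ is odd if
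and only if $i\wedge j=0$. For positive integers $N,u,v$, put
$$C(N,u,v)=\#\{\,(i,j): i,j\ge0,\ iu+jv=N,\ i\wedge j=0\,\}.$$
Expanding the geometric series gives
\begin{equation}\label{kummer}
[x^N]\,\frac1{1+x^u+x^v}\equiv\sum_{iu+jv=N}\binom{i+j}{i}\equiv C(N,u,v)\pmod 2 .
\end{equation}

\section{Proof of the theorems}

We begin with Theorem~\ref{formula}. Put $n=2m+1$, so that $\deg(B)=m$ and
$\deg(A)\le m$. Since $g$ is square-free and $g'=B^2$, the polynomials $A$ and $B$
are coprime. Lift them to polynomials in $\Z[x]$ with coefficients 0 and~1, for
which we use the same letters. Then
$$G=xB^2-A^2$$
is a monic lift of $g$, and
$$G'=B^2(1+2h),\qquad\text{where } h=\frac{xB'}{B}-\frac{AA'}{B^2}.$$
Let $\alpha_1,\ldots,\alpha_n$ be the roots of $G$ in an algebraic closure of
$\Q_2$. As $G$ and $B$ are coprime modulo~2, each $B(\alpha_i)$ is a unit. Hence
the $h(\alpha_i)$ are integral, and $\prod B(\alpha_i)$ is a unit of $\Z_2$, whose
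square is 1 modulo~8. Put $T_r=\sum_i h(\alpha_i)^r$. Expanding
$\prod(1+2h(\alpha_i))$ in elementary symmetric functions, we get
\begin{equation}\label{disc}
\disc(G)\equiv(-1)^m\bigl(1+2T_1+2(T_1^2-T_2)\bigr)\pmod 8 .
\end{equation}

The differential $h^r(G'/G)\,dx$ has residue $h(\alpha_i)^r$ at $\alpha_i$. Its
residue at $\infty$ is $-nm^r$, because $h(\infty)=m$. Its remaining poles are
roots of $B$. Therefore
$$T_r=nm^r-S_r,\qquad\text{where } S_r=\rho(h^rG'/G).$$
Lemma~\ref{residues} below shows that $S_1\equiv0$ and $S_2\equiv2\kappa\pmod 4$.
So the expression in parentheses in (\ref{disc}) is congruent modulo 8 to
$$1+2nm+2n(n-1)m^2+4\kappa\equiv(1+2m)^n+4\kappa\equiv n+4\kappa .$$
Checking the four odd classes modulo 8 shows that $(-1)^mn\equiv1+4(n^2-1)/8$.
Thus
$$\disc(G)\equiv1+4\left(\frac{n^2-1}{8}+\kappa\right)\pmod 8,$$
and Theorem~\ref{formula} follows from the Stickelberger--Swan Theorem.

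\medskip
We turn to Theorem~\ref{main}. Call a triple $(N,u,v)$ of positive integers
\emph{admissible} if
$$N\equiv6,\quad u\equiv0,\quad v\equiv1\pmod 8,\qquad N\ge2u+v .$$
To an admissible triple we attach a polynomial $A\in\F_2[x]$ and an odd integer
$n$. If $w=4$, take
$$A=1+x^u+x^v,\qquad n=N+3v .$$
Then $xA'=x^v$ and $n\equiv1\pmod 8$. If $w\ge5$, put $\gamma=8(N+w)+1$ and take
$$A=1+x^{2u}+x^{2v}+\sum_{l=1}^{w-5}x^{2(N+l)}+x^{\gamma},\qquad n=2N+3\gamma .$$
Then $xA'=x^\gamma$, $n\equiv7\pmod 8$, and
$A\equiv1+x^{2u}+x^{2v}\pmod{x^{2N+1}}$. In both cases $A$ has $w-1$ terms,
$2\deg(A)<n$, and
$$[x^n]\,\frac{(xA')^3}{A}=[x^N]\,\frac1{1+x^u+x^v}.$$
Let $f_{N,u,v}\in\mathcal P_w$ be the reciprocal of $x^n+A^2$. A polynomial with
nonzero constant term has as many irreducible factors as its reciprocal. Hence
Corollary~\ref{monomial} and (\ref{kummer}) show that
\begin{equation}\label{key}
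\text{$\nu(f_{N,u,v})$ is even}\quad\Longleftrightarrow\quad
\text{$C(N,u,v)$ is odd.}
\end{equation}

To prove (a), let $s\ge0$ and consider the admissible triple
$$u=8s+8,\qquad v=8s+9,\qquad N=(8s+8)u+(8s+6)v .$$
Since $\gcd(u,v)=1$, $8s+8<v$ and $8s+6<u$, the only solution of $iu+jv=N$ with
$i,j\ge0$ is $(8s+8,8s+6)$. It satisfies $i\wedge j=0$ if and only if
$(s+1)\wedge s=0$. By (\ref{key}), $\nu(f_{N,u,v})$ is even if and only if $s+1$ is
a power of~2. This condition on $s$ is not eventually periodic. But the exponents
of $f_{N,u,v}$, listed in decreasing order, are polynomials in $s$ with integer
coefficients. By Lemma~\ref{periodic} below, every elementary criterion in these
exponents is eventually periodic in $s$. This proves (a).

To prove (b), we first show that the problem lies in $\PP$. Let $x^n+A^2$ be the
reciprocal of $f$, and let $L$ be the number of binary digits of $n$. Then
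$A^{2^L}\equiv1\pmod{x^{n+1}}$ in $\F_2[x]$, so
$$[x^n]\,\frac{(xA')^3}{A}=[x^n]\,(xA')^3\prod_{l=0}^{L-1}A\bigl(x^{2^l}\bigr).$$
A machine can guess a monomial from each of the $L+3$ factors on the right and
accept if their degrees add up to $n$. Give it one extra accepting path if
$n\equiv\pm3\pmod 8$. By Corollary~\ref{monomial}, the number of accepting paths
is then odd exactly when $\nu(f)$ is even.

For hardness, we start from the standard $\PP$-complete problem of deciding
whether a circuit of NAND gates has an odd number of satisfying inputs. For bits
$p,q$, the equation
$$p+q+2y+y'=3$$
has exactly one solution in bits $y,y'$, and in that solution
$y=\mathrm{NAND}(p,q)$. Write one such equation for each gate, and one more saying
that the output is~1. The solutions of this system in bits correspond bijectively
to the satisfying inputs. Both sides of every equation lie between 0 and~5. So we
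may multiply the equations by distinct powers of 6 and add them, without changing
the set of solutions. The result is a single equation
\begin{equation}\label{subset}
a_0\epsilon_0+\cdots+a_{r-1}\epsilon_{r-1}=\sigma,\qquad\epsilon_l\in\{0,1\},
\end{equation}
with integers $a_l\ge0$ and $\sigma\ge1$. Lemma~\ref{encoding} below constructs in
polynomial time an admissible triple for which $C(N,u,v)$ is the number of
solutions of (\ref{subset}). In view of (\ref{key}), this finishes the proof of
Theorem~\ref{main}.

\section{Some lemmas}

Three statements were deferred. The first is the residue computation behind
Theorem~\ref{formula}, and we keep the notation of that proof.

\begin{lemma}\label{residues}
$S_1\equiv0\pmod 4$ and $S_2\equiv2\kappa\pmod 4$.
\end{lemma}

\begin{proof}
Put $a=A'/A$, $b=B'/B$ and $z=xB^2/A^2$. Then $G=-A^2(1-z)$, and
$$\frac{G'}{G}=2a-\frac{z'}{1-z},\qquad h=x\left(b-\frac az\right),\qquad
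xz'=z(1+2xb-2xa).$$
The functions $a$, $z$, $zb$ and $zb^2$ lie in $R_0$. Second derivatives of
polynomials in $\Z[x]$ are divisible by~2, so
\begin{equation}\label{riccati}
a'\equiv a^2,\qquad b'\equiv b^2\pmod{2R}.
\end{equation}
At a root of $B$ we have $z=0$, while $hz$ and $z'$ are regular. So in computing
$S_r$ we may replace $1/(1-z)$ by $1+\cdots+z^{r-1}$. This gives
$$S_1=\rho(2ah)-\rho(hz'),\qquad S_2=\rho(2ah^2)-\rho(h^2zz')-\rho(h^2z').$$

We have $ah=xab-(A')^2/B^2$, and $\rho((A')^2/B^2)=0$ by (R3). Also
$$hz'=(zb-a)(1+2xb-2xa)\in-2xab+R_0 .$$
Hence $S_1=4\rho(xab)$, which proves the first claim.

Next we show that the first two terms of $S_2$ cancel modulo~4. We have
$ah^2\equiv x^2ab^2+A(A')^3/B^4\pmod{2R}$, and $\rho(A(A')^3/B^4)=0$ by (R3). Also
$$h^2zz'=x(zb-a)^2(1+2xb-2xa)\in2x^2a^2b+R_0 .$$
By (\ref{riccati}) and (R2),
$$\rho(2ah^2)-\rho(h^2zz')\equiv2\rho\bigl(x^2(ab^2+a^2b)\bigr)
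\equiv2\rho\bigl((x^2ab)'\bigr)=0\pmod 4 .$$

For the last term of $S_2$, write
$$h^2z'=x^2b^2z'-\frac{2x^2abz'}{z}+\frac{x^2a^2z'}{z^2}.$$
The first summand is
$$xzb^2(1+2xb-2xa)\in\frac{2x^3(B')^3}{A^2B}+R_0 .$$
The second is
$$-2xab(1+2xb-2xa)\equiv\frac{2xA'B'}{AB}\pmod{4R}.$$
For the third, note that $xa/z=AA'/B^2$ and $(xa)^2/z=x(A')^2/B^2$ lie in $R$, and
that
$$\frac{x^2a^2z'}{z^2}=\frac{2xa}{z}\,(xa)'-\left(\frac{(xa)^2}{z}\right)'.$$
By (\ref{riccati}), $(xa)'\equiv a+xa^2\pmod{2R}$. So (R2) and (R3) give
$$\rho\left(\frac{x^2a^2z'}{z^2}\right)\equiv
2\rho\left(\frac{(A')^2}{B^2}+\frac{x(A')^3}{AB^2}\right)
=2\rho\left(\frac{x(A')^3}{AB^2}\right)\pmod 4 .$$
The three summands have produced the three terms of (\ref{omega}), each multiplied
by~2. By (R1), $S_2\equiv2\kappa\pmod 4$.
\end{proof}

The next lemma rests on known facts about division and greatest common divisors
of quasi-polynomials; see \cite{CLS}. We include the short proof.

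\begin{lemma}\label{periodic}
Substitute polynomials in $\Z[s]$ for the variables of an elementary criterion.
Then its truth value is an eventually periodic function of the integer $s\ge0$.
\end{lemma}

\begin{proof}
Call an integer-valued function of $s$ \emph{good} if there is a modulus such
that, on each residue class, the function agrees for large $s$ with a polynomial
in $\Q[s]$. The sign of a good function is eventually periodic. So it suffices to
show that good functions are closed under the allowed operations. This is clear
for the ring operations. For the other two we may restrict to a residue class and
assume that the arguments are polynomials $p,q\in\Q[s]$, with $q\ne0$.

Write $p=kq+r$ in $\Q[s]$ with $\deg(r)<\deg(q)$. The fractional part of $k(s)$ is
periodic, and $r(s)/q(s)$ tends to 0 with eventually constant sign. Hence
$\lfloor p(s)/q(s)\rfloor-k(s)$ is eventually periodic, and the quotient is good.

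Now write $p=dp_1$ and $q=dq_1$, where $d\in\Q[s]$ and $p_1,q_1\in\Z[s]$ are
coprime in $\Q[s]$. The ideal $(p_1,q_1)$ of $\Z[s]$ contains a positive integer
$K$, and so $\gcd(p_1(s),q_1(s))$ has period $K$. Hence
$\gcd(p(s),q(s))=|d(s)|\gcd(p_1(s),q_1(s))$ is good.
\end{proof}

The last lemma places an arbitrary equation (\ref{subset}) on a single line of
Pascal's triangle. Imposing conditions on binary digits through the parity of a
binomial coefficient is a device from work on Hilbert's tenth problem; see
\cite{JM}.

\begin{lemma}\label{encoding}
Given an equation $(\ref{subset})$, one can compute in polynomial time an
admissible triple $(N,u,v)$ such that $C(N,u,v)$ equals the number of its
solutions.
\end{lemma}

\begin{proof}
Let $\delta\ge2$ be the least integer with $2^\delta>\sigma+\sum a_l$. Put
$D=2^{\delta+1}$, $P=D^r$, and
\begin{align*}
c&=P+\sum_{l=0}^{r-1}a_lD^{r-1-l}, & e&=(2^\delta-\sigma)D^{r-1},\\
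M_0&=P-1-\sum_{l=0}^{r-1}D^l, & M_1&=(2^\delta-1)D^{r-1}.
\end{align*}
Thus $0<e<P\le c<2P$ and $0<M_0,M_1<P$.

We claim that the solutions of (\ref{subset}) correspond bijectively to the
integers $t$ with
\begin{equation}\label{masks}
0\le t<P,\qquad t\wedge M_0=0,\qquad(ct+e)\wedge M_1=0 .
\end{equation}
The first two conditions say that $t=\sum_{l<r}\epsilon_lD^l$ with
$\epsilon_l\in\{0,1\}$. For such $t$, multiply out $ct+e$ modulo $P$. The
coefficients of $1,D,\ldots,D^{r-2}$ are at most $\sum a_l<D$. The coefficient of
$D^{r-1}$ is
$$\sum_l a_l\epsilon_l+2^\delta-\sigma,$$
which lies strictly between 0 and $D$. So these coefficients are the lowest $r$
digits of $ct+e$ in base $D$. The third condition says that the last of them is
divisible by $2^\delta$, that is, equal to $2^\delta$. This is (\ref{subset}), and
the claim is proved.

Now put $J=M_0+PM_1$, and define
$$u=2P^3,\quad v=1+Pc,\quad i_0=Pe,\quad j_0=J+(P-1)u,\quad N=i_0u+j_0v .$$
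These numbers have $O(r\delta)$ binary digits. Since $8\mid D$, we have
$u\equiv0$, $v\equiv1$ and $N\equiv j_0\equiv M_0\equiv6\pmod 8$. Also $i_0\ge2$ and
$j_0\ge1$. So the triple is admissible.

As $u$ is a power of 2 and $v$ is odd, the integer solutions of $iu+jv=N$ are
$$i=i_0+vt=t+P(ct+e),\qquad j=j_0-ut=J+(P-1-t)u,\qquad t\in\Z .$$
Since $0\le i_0<v$ and $0\le J<u$, both $i$ and $j$ are nonnegative exactly when
$0\le t<P$. In this range $ct+e<cP<2P^2$, so $i<u$. Therefore
$$i\wedge j=i\wedge J=(t\wedge M_0)+P\bigl((ct+e)\wedge M_1\bigr).$$
Thus the pairs $(i,j)$ counted by $C(N,u,v)$ correspond bijectively to the
integers $t$ satisfying (\ref{masks}).
\end{proof}

\end{document}
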